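\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\one{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Sun's Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lattice tilings and the largest index in a coset partition}
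\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a partition of $\Z$ into at least two residue classes, the largest
modulus is repeated. Sun conjectured in 2004 that this extends to
uniform covers of any group by cosets of subnormal subgroups. We
disprove the conjecture by tilings of $\Z^2$, whose indices can be
chosen free of small prime factors. We determine the finite nilpotent
groups for which it holds, and find the best possible exponent in the
lower bound for the second largest index in $\Z^d$. We also show that
$\Z^2$ has a multiple tiling by cosets of pairwise distinct lattices.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the smallest parts in a partition of a group into
finitely many cosets, and especially in a partition of $\Z^2$. By the
theorem of Mirsky--Newman and Davenport--Rado, the smallest part in a
nontrivial partition of $\Z$ always has a companion of the same index.
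We show that this fails in rank two, and identify what remains true.

Throughout, a \emph{lattice} is a finite-index subgroup of $\Z^2$, and
the \emph{index} of a coset is that of its subgroup. We write $P(n)$
for the least prime factor of an integer $n>1$.

\begin{definition}\label{def:uniform}
Let $\A=(x_iG_i)_{i=1}^k$ be a family of cosets of finite-index
subgroups of a group $G$, with repetitions allowed. It is a
\emph{uniform cover} of \emph{multiplicity} $m\ge1$ if each element of
$G$ belongs to exactly $m$ members, and a \emph{tiling} if this holds
with $m=1$. It is \emph{nontrivial} if some $G_i$ is different from $G$.

We list the indices of the members, with repetition, as
$n_1(\A)\ge n_2(\A)\ge\dots\ge n_k(\A)$.
\end{definition}

Zn\'am \cite{Znam} and M.~Newman \cite{Newman} proved that in a
nontrivial tiling of $\Z$ the largest modulus $n$ occurs at least $P(n)$
times. Sun \cite[\S4]{Sun} proposed the following generalisation.

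\begin{conjecture}
In a nontrivial uniform cover of a group by cosets of subnormal
subgroups, the largest index $n$ occurs at least $P(n)$ times.
\end{conjecture}

Our first result disproves this, for tilings of an abelian group. It
also shows that the conjecture is not rescued by excluding small primes,
or by asking only for a repetition among the few largest indices.

\begin{maintheorem}[Example~\ref{ex:36}, Corollary~\ref{cor:plane}]
\label{thm:A}
There is a tiling of $\Z^2$ by $14$ cosets whose largest index, $36$,
occurs only once. Moreover, for every integer $K\ge2$:
\begin{enumerate}[(i)]
\item there is a nontrivial tiling $\A$ of $\Z^2$ with
$n_1(\A)\ge K\,n_2(\A)$, in which no index has a prime factor less
than $K$;
\item there is a tiling of $\Z^2$ in which each of the $K$ largest
indices occurs only once.
\end{enumerate}
\end{maintheorem}

Every subgroup of a finite nilpotent group is subnormal. For these
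groups we decide the conjecture completely.

\begin{maintheorem}[Theorem~\ref{thm:nilpotent}]\label{thm:B}
Sun's Conjecture holds for a finite nilpotent group if and only if at
most one of its Sylow subgroups is noncyclic.
\end{maintheorem}

A standard character argument does give a relation between the two
largest indices in $\Z^d$, which for $d=1$ says that they are equal. We
show that its exponent cannot be improved.

\begin{maintheorem}[Theorem~\ref{thm:second}]\label{thm:C}
Every nontrivial uniform cover $\A$ of $\Z^d$ satisfies
$n_2(\A)\ge n_1(\A)^{1/d}$. For each $d\ge2$ and $\eps>0$ there is one
with $n_2(\A)\le n_1(\A)^{1/d+\eps}$.
\end{maintheorem}

Instead of two equal indices one can ask for two equal subgroups.
Feldman, Propp and Robins \cite{FPR} showed that a nontrivial tiling of
$\Z^d$ by Cartesian products of progressions contains two cosets of one
subgroup. They showed that this fails for general cosets when $d\ge3$,
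and asked what happens when $d=2$. We answer the version of their
question for uniform covers.

\begin{maintheorem}[Theorem~\ref{thm:distinct}]\label{thm:D}
There are uniform covers of $\Z^2$ of multiplicity $91$ by cosets of
pairwise distinct lattices, with all indices as large as we please.
\end{maintheorem}

We do not know whether $91$ can be replaced by $1$, so the original
question in \cite{FPR} remains open. Theorem~\ref{thm:D} shows that it
cannot be settled by an argument which applies to all multiplicities,
as the Fourier argument of \cite{FPR} does.

Sun's Conjecture is a sharpened form, for subnormal subgroups, of the
Herzog--Sch\"onheim conjecture \cite{HS}. The latter asserts that
\emph{some} index is repeated in every nontrivial tiling of a group. It
was proved for finite nilpotent groups by Berger, Felzenbaum and
Fraenkel \cite{BFF}, and for uniform covers by cosets of subnormal
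subgroups by Sun \cite{Sun}. Recent preprints prove it for solvable
groups \cite{Menon} and for almost simple groups \cite{OH}. Our results
show that, already for abelian groups, the repeated index cannot be
expected to be the largest one.

Borodzik, Nguyen and Robins \cite{BNR} give sufficient conditions for a
tiling of $\Z^d$ to contain two translates. A different conjecture of
Sun, on greatest common divisors of the indices of disjoint cosets, was
recently disproved in \cite{Kourovka}. That construction packs cosets
into the complement of a point in a nonabelian group of order $432$,
using non-normal subgroups.

Our constructions start from the covering of $\Z^2$ by its $p+1$
lattices of index $p$, which is the \emph{full index-$p$ covering} of
Cremona and Koymans \cite{CK}. It expresses $p$ times the indicator
function of a point of $\F_p^2$ in terms of larger subgroups. With two
different primes, the point itself is then a signed sum of larger
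cosets. We remove the signs by passing to a product with a cyclic group.
The strategy of turning an algebraic identity into a tiling by adding
dimensions is due to Gruslys, Leader and Tan \cite{GLT}; the matching
argument used here is self-contained.

Section~\ref{sec:characters} collects some basic facts, and
Section~\ref{sec:signed} contains the signed identities.
Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C} and~\ref{thm:D} are
proved in Sections~\ref{sec:tilings}, \ref{sec:nilpotent},
\ref{sec:second} and~\ref{sec:distinct} respectively.

\section{Uniform covers and characters}\label{sec:characters}

We write $\one_X$ for the indicator function of a set $X$, and $\one_0$
for that of the zero element of an abelian group.

If $\pi\colon G\to Y$ is a surjective homomorphism, the preimages of the
members of a uniform cover of $Y$ form a uniform cover of $G$. The
multiplicity and the indices are unchanged. We call this cover the
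\emph{pullback}. Conversely, every uniform cover of $\Z^d$ is the
pullback of a uniform cover of $(\Z/N\Z)^d$, for a suitable $N$.

\begin{lemma}\label{lem:character}
Let $(x_iG_i)_{i=1}^k$ be a uniform cover of multiplicity $m$ of a
group $G$, which is either finite or $\Z^d$. Let
$\chi\colon G\to\mathbb{C}^\times$ be a homomorphism of finite order.
Then
\begin{equation}\label{eqn:character}
\sum_{i\,:\,G_i\subseteq\ker\chi}\frac{\chi(x_i)}{[G:G_i]}
=\begin{cases} m&\text{if $\chi=1$;}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
On passing to a quotient we may assume that $G$ is finite. Multiply the
identity $\sum_i\one_{x_iG_i}=m$ by $\chi$ and average over $G$. The
sum of $\chi$ over $x_iG_i$ is $|G_i|\chi(x_i)$ if $\chi$ is trivial on
$G_i$, and is zero otherwise.
\end{proof}

We shall need two well-known facts about roots of unity. Let $\zeta_c$
be a primitive $c$th root of unity.

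\begin{lemma}\label{lem:roots}
Let $\sigma$ be a sum of $t\ge1$ $c$th roots of unity, not necessarily
distinct.
\begin{enumerate}[(i)]
\item If $\sigma=0$, then $c>1$ and $t\ge P(c)$.
\item If $\sigma\in r\Z[\zeta_c]$ for an integer $r>t$, then $\sigma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it is clear that $c>1$. Suppose that $t<P(c)$. Each $j$ with
$1\le j\le t$ is then prime to $c$, so the sum of the $j$th powers of
the $t$ roots is a Galois conjugate of $\sigma$, and vanishes. By
Newton's identities the product of the roots vanishes, which is absurd.

For (ii), all conjugates of the algebraic integer $\sigma/r$ have
absolute value less than $1$. Its norm is therefore zero.
\end{proof}

\section{Signed identities}\label{sec:signed}

For $d=2$, the next lemma is the full index-$p$ covering of
\cite[\S4]{CK}, read modulo $p$ and with multiplicities recorded.

\begin{lemma}\label{lem:star}
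Let $p$ be prime, $d\ge2$ and $V=\F_p^d$. As $H$ runs through the
subgroups of index $p$ in $V$,
\[
\sum_H\one_H=p^{d-1}\one_0+\frac{p^{d-1}-1}{p-1}\,\one_V.
\]
In particular, the $p+1$ subgroups $\ell$ of order $p$ in $\F_p^2$
satisfy
\begin{equation}\label{eqn:star}
\sum_\ell\one_\ell=p\,\one_0+\one_{\F_p^2}.
\end{equation}
\end{lemma}

\begin{proof}
There are $(p^d-1)/(p-1)$ subgroups $H$. All contain $0$, and any given
nonzero vector lies in $(p^{d-1}-1)/(p-1)$ of them.
\end{proof}

\begin{definition}
A \emph{line} in a finite abelian group is a coset of a subgroup of
prime order.
\end{definition}

\begin{proposition}\label{prop:two-primes}
Let $p\ne q$ be primes and $Y=\F_p^2\times\F_q^2$. There are lines
$B_1,\dots,B_s$ in $Y$, not necessarily distinct, and signs
$\eps_j=\pm1$, such that $s<4pq$ and
\begin{equation}\label{eqn:signed}
\one_0=\sum_{j=1}^s\eps_j\one_{B_j}.
\end{equation}
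\end{proposition}

\begin{proof}
Apply \eqref{eqn:star} to the subgroup $\F_p^2\times\{0\}$, which is a
disjoint union of $p$ lines. This writes $p\one_0$ as a signed sum of
$2p+1$ indicator functions of lines. In the same way $q\one_0$ is a
signed sum of $2q+1$ of them. Choose integers $\alpha,\beta$ with
$\alpha p+\beta q=1$, $|\alpha|<q$ and $|\beta|<p$. We obtain
\eqref{eqn:signed} with
\[
s=|\alpha|(2p+1)+|\beta|(2q+1)\le(q-1)(2p+1)+(p-1)(2q+1)<4pq.\qedhere
\]
\end{proof}

If the multiplicity is allowed to be large, the signs are easily
removed.

\begin{lemma}\label{lem:to-uniform}
Suppose that \eqref{eqn:signed} holds in a finite abelian group $Y$,
where $B_j$ is a coset of a subgroup $H_j$. Then $Y$ has a uniform
cover in which one member is $\{0\}$, and every other member is a coset
of one of the $H_j$.
\end{lemma}

\begin{proof}
Take $\{0\}$, every $B_j$ with $\eps_j=-1$, and, for every $j$ with
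$\eps_j=1$, all the cosets of $H_j$ other than $B_j$. The indicator
functions of these sets add up to
\[
\one_0+\sum_{\eps_j=-1}\one_{B_j}+\sum_{\eps_j=1}(1-\one_{B_j})
=|\{j:\eps_j=1\}|.\qedhere
\]
\end{proof}

\section{Tilings with a unique largest index}\label{sec:tilings}

We begin with an explicit counterexample to Sun's Conjecture.

\begin{example}\label{ex:36}
Table~\ref{tab:36} lists $14$ cosets in $\Z^2$. Each is defined by a
condition on $(x,y)$ modulo $2$ together with a condition modulo $3$,
and a row containing $\pm$ stands for two cosets.

\begin{table}[ht]
\caption{A tiling of $\Z^2$ with a unique largest index}
\label{tab:36}
\begin{tabular}{|c|l|l|c|c|}
\hline
row & modulo $2$ & modulo $3$ & index & number\\
\hline
1 & $(x,y)\equiv(0,0)$ & $(x,y)\equiv(0,0)$ & 36 & 1\\
\hline
2 & $(x,y)\equiv(1,0)$ & $y\equiv0$ & 12 & 1\\
3 & $(x,y)\equiv(0,1)$ & $x\equiv0$ & 12 & 1\\
4 & $(x,y)\equiv(1,1)$ & $x\equiv y$ & 12 & 1\\
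5 & $(x,y)\equiv(0,0)$ & $x+y\equiv\pm1$ & 12 & 2\\
\hline
6 & $y\equiv1$ & $(x,y)\equiv\pm(1,0)$ & 18 & 2\\
7 & $x\equiv1$ & $(x,y)\equiv\pm(0,1)$ & 18 & 2\\
8 & $x+y\equiv1$ & $(x,y)\equiv\pm(1,1)$ & 18 & 2\\
\hline
9 & no condition & $(x,y)\equiv\pm(1,-1)$ & 9 & 2\\
\hline
\end{tabular}
\end{table}

To check that this is a tiling, fix the residue $w$ of $(x,y)$ modulo
$3$. The rows containing a coset compatible with $w$ are:
\begin{itemize}
\item rows 1, 2, 3 and 4, if $w=(0,0)$;
\item rows 2, 5 and 6, if $w=\pm(1,0)$;
\item rows 3, 5 and 7, if $w=\pm(0,1)$;
\item rows 4, 5 and 8, if $w=\pm(1,1)$;
\item row 9, if $w=\pm(1,-1)$.
\end{itemize}
Each row listed contributes just one coset, and in each case their
conditions modulo $2$ partition $\F_2^2$. The largest index is $36$,
and it occurs once.
\end{example}

This example uses the fact that any two points of $\F_2^2$ form a line.
For general primes we use the following result, which turns a signed
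identity into a tiling.

\begin{proposition}\label{prop:to-tiling}
Suppose that \eqref{eqn:signed} holds for subsets $B_1,\dots,B_s$ of a
finite abelian group $Y$. Let $t>s$, and let $Z=Z_1\times\dots\times Z_t$
be a product of nontrivial finite abelian groups. Then
$(Y\times Z)\setminus\{0\}$ is a disjoint union of sets of the forms
\[
B_j\times\{z\}\qquad\text{and}\qquad\{y\}\times(z+Z_i),
\]
with $y\in Y$ and $z\in Z$.
\end{proposition}

\begin{proof}
For $S\subseteq\{1,\dots,t\}$, let $Z(S)$ be the set of $z\in Z$ whose
nonzero coordinates are exactly those in $S$. These sets partition $Z$,
and $Z(\emptyset)=\{0\}$. Call two subsets \emph{adjacent} if they have
the form $S$ and $S\cup\{i\}$ with $i\notin S$. In that case
$Z(S)\cup Z(S\cup\{i\})$ is invariant under translation by $Z_i$, so it
is a disjoint union of cosets of $Z_i$.

Put $B_0=\{0\}$ and $S_0=\emptyset$. For $1\le j\le s$, put
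\[
S_j=\begin{cases}\{j\}&\text{if $\eps_j=1$;}\\
\{j,t\}&\text{if $\eps_j=-1$.}\end{cases}
\]
The sets $S_0,\dots,S_s$ are distinct, so the sets $B_j\times Z(S_j)$
are pairwise disjoint. The first of them is $\{0\}$, and each of the
others is a disjoint union of sets $B_j\times\{z\}$.

Fix $y\in Y$. The part of $\{y\}\times Z$ still uncovered is the union
of the sets $\{y\}\times Z(S)$, where $S$ runs through the subsets not
belonging to
\[
\mathcal{S}_y=\{S_j:0\le j\le s,\ y\in B_j\}.
\]
It is therefore enough to partition the subsets of $\{1,\dots,t\}$
outside $\mathcal{S}_y$ into adjacent pairs.

Let $I$ be the set of $i\ge1$ with $y\in B_i$ and $\eps_i=1$. Let $J$ be
the set of $j\ge1$ with $y\in B_j$ and $\eps_j=-1$, together with $0$ if
$y=0$. Evaluating \eqref{eqn:signed} at $y$ gives $|I|=|J|$. Fix a
bijection between $I$ and $J$.

For $T\subseteq\{1,\dots,t-1\}$, call the adjacent pair
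$\{T,\,T\cup\{t\}\}$ the \emph{column} over $T$. The columns partition
the subsets of $\{1,\dots,t\}$. To each $i\in I$, with partner $j\in J$,
we assign columns as follows.
\begin{itemize}
\item If $j\ge1$, assign the columns over $\{i\}$, $\{j\}$ and
$\{i,j\}$. They contain exactly two members of $\mathcal{S}_y$, namely
$S_i=\{i\}$ and $S_j=\{j,t\}$. Of their other four members, pair
$\{i,t\}$ with $\{i,j,t\}$, and pair $\{j\}$ with $\{i,j\}$.
\item If $j=0$, assign the columns over $\{i\}$ and $\emptyset$. They
contain exactly two members of $\mathcal{S}_y$, namely $S_i=\{i\}$ and
$S_0=\emptyset$. Pair their other two members, $\{i,t\}$ and $\{t\}$.
\end{itemize}
No column is assigned twice, and every member of $\mathcal{S}_y$ lies in
an assigned column. The pairs just formed, together with the unassigned
columns, give the required partition.
\end{proof}

\begin{theorem}\label{thm:one-point}
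Let $p\ne q$ be primes, and let $R$ be a squarefree integer, prime to
$pq$, with at least $4pq$ prime factors. Then the group
\[
\F_p^2\times\F_q^2\times\Z/R\Z
\]
has a tiling which consists of one point together with lines.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:to-tiling} to the identity of
Proposition~\ref{prop:two-primes}, taking the $Z_i$ to be the Sylow
subgroups of $\Z/R\Z$. All the sets $B_j\times\{z\}$ and
$\{y\}\times(z+Z_i)$ are then lines.
\end{proof}

The remaining parts of Theorem~\ref{thm:A} follow.

\begin{corollary}\label{cor:plane}
Let $K\ge2$ be an integer.
\begin{enumerate}[(i)]
\item There is a nontrivial tiling $\A$ of $\Z^2$ with
$n_1(\A)\ge K\,n_2(\A)$, in which no index has a prime factor less
than $K$.
\item There is a tiling of $\Z^2$ in which each of the $K$ largest
indices occurs only once.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{thm:one-point} with all primes at least $K$.
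The group there is isomorphic to $\Z/pq\Z\times\Z/pqR\Z$, so we may pull
the tiling back to $\Z^2$. One member has index $N=p^2q^2R$. Every other
member has index $N/r$ for some prime $r\mid pqR$.

For (ii), use (i) to find a tiling with one member of index $N$ and all
others of index at most $N/2^{K+1}$. Consider also the tiling of $\Z^2$
by the cosets
\[
(2^{i-1}+2^i\Z)\times\Z\quad(1\le i\le K)
\qquad\text{and}\qquad 2^K\Z\times\Z.
\]
Every lattice is isomorphic to $\Z^2$, so each of the first $K$ cosets
can be subdivided by a copy of the first tiling. In the result, each of
$2N,4N,\dots,2^KN$ occurs once as an index, and all other indices are at
most $N/2$.
\end{proof}

\section{Nilpotent groups}\label{sec:nilpotent}

We now prove Theorem~\ref{thm:B}, in a form which also covers tilings.

\begin{theorem}\label{thm:nilpotent}
For a finite nilpotent group $G$, the following are equivalent:
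\begin{enumerate}[(i)]
\item at most one Sylow subgroup of $G$ is noncyclic;
\item in every nontrivial uniform cover of $G$, the largest index $n$
occurs at least $P(n)$ times;
\item in every nontrivial uniform cover of $G$, the largest index occurs
at least twice;
\item for every $R$ prime to $|G|$, the largest index occurs at least
twice in every nontrivial tiling of $G\times\Z/R\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii): Write $G=S\times C$, where $S$ is an $r$-group for a
prime $r$, and $C$ is cyclic of order prime to $r$. Let $(x_iG_i)$ be a
nontrivial uniform cover of multiplicity $m$. Since $|S|$ and $|C|$ are
coprime, $G_i=S_i\times C_i$ with $S_i\le S$ and $C_i\le C$. Put
$r^{a_i}=[S:S_i]$ and $c_i=[C:C_i]$. Let $n=r^ac$ be the largest index,
where $r\nmid c$, and let $t$ be the number of times it occurs.

Choose a character $\chi$ of $C$ of order $c$, and regard it as a
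character of $G$. As $C$ is cyclic, $\chi$ is trivial on $G_i$ if and
only if $c\mid c_i$. This includes all members of index $n$; let
$\sigma$ be the sum of $\chi(x_i)$ over those $t$ members. Any other
member with $c\mid c_i$ has $a_i<a$, since its index is less than $n$.
Multiplying \eqref{eqn:character} by $n$ gives
\begin{equation}\label{eqn:sigma}
\sigma+\sum_{i\,:\,c\mid c_i,\ a_i<a}r^{a-a_i}\,\frac{c}{c_i}\,\chi(x_i)
=\begin{cases}mr^a&\text{if $c=1$;}\\0&\text{if $c>1$.}\end{cases}
\end{equation}

If $a=0$, then $c>1$ and the second sum is empty, so $\sigma=0$. If
$a\ge1$, multiplying \eqref{eqn:sigma} by $|C|$ shows that
$|C|\sigma\in r\Z[\zeta_c]$. Hence $\sigma\in r\Z[\zeta_c]$, because
$r\nmid|C|$. By Lemma~\ref{lem:roots}(ii), either $t\ge r\ge P(n)$ or
$\sigma=0$. Finally, whenever $\sigma=0$, Lemma~\ref{lem:roots}(i)
gives $t\ge P(c)\ge P(n)$.

(ii)$\implies$(iii) is immediate.

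(i)$\implies$(iv): The group $G\times\Z/R\Z$ is nilpotent and also
satisfies (i), so the implication (i)$\implies$(ii) applies to it.

It remains to show that (iii) and (iv) fail when (i) fails. The Frattini
quotient of a noncyclic finite $p$-group is elementary abelian of rank
at least two. So if (i) fails, then $G$ has a quotient
$Y=\F_p^2\times\F_q^2$ with $p\ne q$. By
Proposition~\ref{prop:two-primes} and Lemma~\ref{lem:to-uniform}, $Y$
has a uniform cover consisting of one point together with lines. Its
pullback to $G$ violates (iii). Now choose $R$ as in
Theorem~\ref{thm:one-point} and prime to $|G|$. The tiling given by that
theorem pulls back to a tiling of $G\times\Z/R\Z$ which violates (iv).
\end{proof}

\begin{remark}
Example~\ref{ex:36} is pulled back from $(\Z/6\Z)^2$. By
Theorem~\ref{thm:nilpotent}, no smaller nilpotent group gives a
counterexample to Sun's Conjecture.
\end{remark}

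\section{The second largest index}\label{sec:second}

In this section we use many primes at once to prove Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:second}
\begin{enumerate}[(i)]
\item Every nontrivial uniform cover $\A$ of $\Z^d$ satisfies
$n_2(\A)\ge n_1(\A)^{1/d}$.
\item For $d\ge2$ and $\eps>0$, there is a nontrivial uniform cover
$\A$ of $\Z^d$ with $n_2(\A)\le n_1(\A)^{1/d+\eps}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $x+L$ be a member of index $n=n_1(\A)>1$. The group
$\Z^d/L$ is generated by $d$ elements, so its exponent $a$ is at least
$n^{1/d}$. Choose a character $\chi$ of order $a$ which is trivial on
$L$. The sum in \eqref{eqn:character} vanishes, so it has a second term.
The index of the corresponding member is a multiple of $a$.

For (ii), let $p_1<\dots<p_s$ be the first $s$ primes, with $s\ge2$. Put
$R=p_1\cdots p_s$ and
\[
Y=(\Z/R\Z)^d=V_1\times\dots\times V_s,\qquad V_i=\F_{p_i}^d.
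\]
Fix $j$. For each $i\ne j$, Lemma~\ref{lem:star} writes
$p_i^{d-1}\one_0$ on $V_i$ as an integer combination of indicator
functions of subgroups of index $1$ or $p_i$. Take the product of these
identities over $i\ne j$, and multiply by the function $\one_0$ on
$V_j$. We find that the function $(R/p_j)^{d-1}\one_0$ on $Y$ is an
integer combination of indicator functions of subgroups whose indices
divide $Rp_j^{d-1}$.

The integers $(R/p_j)^{d-1}$, for $1\le j\le s$, have greatest common
divisor $1$. Hence \eqref{eqn:signed} holds in $Y$ with subgroups $B_j$
of index at most $Rp_s^{d-1}<R^d$. Lemma~\ref{lem:to-uniform}, followed
by pullback to $\Z^d$, gives a uniform cover $\A$ with
\[
n_1(\A)=R^d\qquad\text{and}\qquad n_2(\A)\le Rp_s^{d-1}.
\]
Since $p_s\le2^s$ and $R\ge s!$, we have $p_s^{d-1}\le R^{d\eps}$ for
all large $s$.
\end{proof}

\section{Multiple tilings by distinct lattices}\label{sec:distinct}

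The proof of Theorem~\ref{thm:D} has two ingredients. At the prime $2$
we construct tilings in which each lattice appears exactly twice. At
the odd primes we construct two families of subgroups, with no member
in common, whose indicator functions have the same sum. These families
are then used to tell the two copies of each lattice apart.

Following \cite{CK}, call a lattice $L$ \emph{cocyclic} if $\Z^2/L$ is
cyclic. We use two facts from \cite[\S3]{CK}:
\begin{itemize}
\item a cocyclic lattice of even index has exactly two cocyclic
sublattices of relative index $2$;
\item a cocyclic lattice of index $2^{h+1}$ is contained in exactly one
cocyclic lattice of index $2^h$.
\end{itemize}

\begin{lemma}\label{lem:twins}
For every $h\ge1$ there is a tiling $\T_h$ of $\Z^2$ by cosets of
cocyclic lattices of index $2^h$, in which every lattice that occurs
does so exactly twice.
\end{lemma}

\begin{proof}
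Let $\T_1$ consist of the two cosets of $2\Z\times\Z$. Given $\T_h$, let
$L$ be a lattice occurring in it, and let $L'$ and $L''$ be its cocyclic
sublattices of relative index $2$. Split one of the two cosets of $L$ in
$\T_h$ into two cosets of $L'$, and split the other into two cosets of
$L''$. Do this for every $L$. Different lattices $L$ give different
sublattices, by the second fact above, so the result is a suitable
$\T_{h+1}$.
\end{proof}

The second ingredient comes from the equation $3+5=7+1$. Put
$V_p=\F_p^2$, and regard $V_3$, $V_5$ and $V_7$ as subgroups of
\[
Y=V_3\times V_5\times V_7=(\Z/105\Z)^2.
\]
Let $\PP$ consist of $V_7$, the four subgroups of order $3$ and the six
subgroups of order $5$. Let $\QQ$ consist of $V_3$, $V_5$, the eight
subgroups of order $7$ and the trivial subgroup. Then $\PP$ and $\QQ$
have no member in common.

\begin{lemma}\label{lem:trade}
The function $\varphi=8\,\one_0+\one_{V_3}+\one_{V_5}+\one_{V_7}$ on $Y$
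satisfies
\[
\varphi=\sum_{H\in\PP}\one_H=\sum_{H\in\QQ}\one_H
\qquad\text{and}\qquad\sum_{y\in Y}\varphi(y)=91.
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:star}, the sum over $\PP$ is
$(3\,\one_0+\one_{V_3})+(5\,\one_0+\one_{V_5})+\one_{V_7}$, and the sum
over $\QQ$ is $\one_{V_3}+\one_{V_5}+(7\,\one_0+\one_{V_7})+\one_0$. The
values of $\varphi$ add up to $8+9+25+49=91$.
\end{proof}

\begin{theorem}\label{thm:distinct}
For every $K$ there is a uniform cover of $\Z^2$ of multiplicity $91$ by
cosets of pairwise distinct lattices, each of index greater than $K$.
\end{theorem}

\begin{proof}
Let $\pi\colon\Z^2\to Y$ be reduction modulo $105$. Choose distinct
positive integers $h(y)$, one for each $y\in Y$, with $2^{h(y)}>K$.

Fix $y\in Y$. For each lattice $L$ occurring in $\T_{h(y)}$, let $C$ and
$C'$ be its two cosets in that tiling, and form the sets
\begin{equation}\label{eqn:members}
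C\cap\pi^{-1}(y+H)\quad(H\in\PP),\qquad\quad
C'\cap\pi^{-1}(y+H)\quad(H\in\QQ).
\end{equation}
The index of $L$ is a power of $2$, and that of $\pi^{-1}(H)$ is odd. By
the Chinese Remainder Theorem, each set in \eqref{eqn:members} is a
coset of the lattice $L\cap\pi^{-1}(H)$, whose index exceeds $K$. Let
$\A$ be the family of all these cosets, as $y$, $L$ and $H$ vary.

The lattice $L\cap\pi^{-1}(H)$ determines both $L$ and $\pi^{-1}(H)$:
they are the preimages in $\Z^2$ of the odd part and of the $2$-part of
the quotient $\Z^2/(L\cap\pi^{-1}(H))$. The index of $L$ determines
$h(y)$, and hence $y$. Since $\PP$ and $\QQ$ are disjoint, $H$
determines which of $C$ and $C'$ was used. So distinct members of $\A$
are cosets of distinct lattices.

Finally, let $x\in\Z^2$. For each $y$, the point $x$ lies in exactly one
member of $\T_{h(y)}$. By Lemma~\ref{lem:trade}, it therefore lies in
exactly $\varphi(\pi(x)-y)$ of the sets \eqref{eqn:members} formed for
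this $y$. Summing over $y\in Y$ shows that $x$ lies in exactly $91$
members of $\A$.
\end{proof}

As in Theorem~\ref{thm:nilpotent}, noncyclic quotients at two different
primes are essential here. This follows from a variant of the character
arguments of \cite{FPR,BNR}.

\begin{proposition}\label{prop:one-prime}
Let $(x_i+L_i)$ be a nontrivial uniform cover of $\Z^2$. Suppose that
there is a prime $r$ such that, for every $i$ and every prime $p\ne r$,
the Sylow $p$-subgroup of $\Z^2/L_i$ is cyclic. Then two of the $L_i$
are equal.
\end{proposition}

\begin{proof}
Identify the group of finite-order characters of $\Z^2$ with
$E=(\Q/\Z)^2$, and let $E[b]$ be its $b$-torsion subgroup. The group
$H_i\subset E$ of characters trivial on $L_i$ determines $L_i$. We have
$H_i\cong\Z/a_i\Z\times\Z/b_i\Z$ with $b_i\mid a_i$, and by hypothesis
each $b_i$ is a power of $r$.

Let $a=\max_ia_i$, so that $a>1$, and choose $\chi$ of order $a$ in one
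of the $H_i$. Whenever $\chi\in H_i$ we have $a_i=a$. Also $H_i$
contains $E[b_i]$, which is the only subgroup of $E$ isomorphic to
$(\Z/b_i\Z)^2$. Comparing orders gives $H_i=\langle\chi\rangle+E[b_i]$.
So if the $L_i$ are distinct, then the $b_i$ with $\chi\in H_i$ are
distinct powers of $r$; let $b$ be the largest. By
Lemma~\ref{lem:character},
\[
\sum_{i\,:\,\chi\in H_i}\frac{b}{b_i}\,\chi(x_i)=0.
\]
One term is a root of unity, and all the others lie in $r\Z[\zeta_a]$.
This is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFF}
M.~A. Berger, A.~Felzenbaum and A.~S. Fraenkel,
\emph{The Herzog--Sch\"onheim conjecture for finite nilpotent groups},
Canad. Math. Bull. \textbf{29} (1986), 329--333.

\bibitem{BNR}
M.~Borodzik, D.~Nguyen and S.~Robins,
\emph{Tiling the integer lattice with translated sublattices},
Mosc. J. Comb. Number Theory \textbf{6} (2016), no.~4, 3--26.

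\bibitem{CK}
J.~E. Cremona and P.~Koymans,
\emph{Lattice coverings and homogeneous covering congruences},
arXiv preprint, January 2026.

\bibitem{FPR}
D.~Feldman, J.~Propp and S.~Robins,
\emph{Tiling lattices with sublattices,~I},
Discrete Comput. Geom. \textbf{46} (2011), 184--186.

\bibitem{GLT}
V.~Gruslys, I.~Leader and T.~S. Tan,
\emph{Tiling with arbitrary tiles},
Proc. Lond. Math. Soc. (3) \textbf{112} (2016), 1019--1039.

\bibitem{HS}
M.~Herzog and J.~Sch\"onheim,
\emph{Research problem No.~9},
Canad. Math. Bull. \textbf{17} (1974), 150.

\bibitem{Menon}
M.~Menon,
\emph{The Herzog--Sch\"onheim conjecture for solvable groups},
arXiv:2611.11002.

\bibitem{Newman}
M.~Newman,
\emph{Roots of unity and covering sets},
Math. Ann. \textbf{191} (1971), 279--282.

\bibitem{OH}
C.~B. Owens and G.~L.~W. Hart,
\emph{The Herzog--Sch\"onheim conjecture for almost simple groups},
arXiv:2612.23369.

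\bibitem{Sun}
Z.-W. Sun,
\emph{On the Herzog--Sch\"onheim conjecture for uniform covers of groups},
J. Algebra \textbf{273} (2004), 153--175.

\bibitem{Znam}
\v{S}.~Zn\'am,
\emph{On exactly covering systems of arithmetic sequences},
Math. Ann. \textbf{180} (1969), 227--232.

\bibitem{Kourovka}
\emph{Disproof of Sun's disjoint cosets conjecture and eight further
machine-verified results on the Kourovka Notebook},
arXiv:2612.50106.

\end{thebibliography}

\end{document}
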